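\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathop{{}\mathbb{E}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\Om}{\Omega}
\newcommand{\BH}{\mathrm{BH}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the dimension-free Remez inequality\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klein, Slote, Volberg and Zhang proved that a polynomial of degree $d$ and individual degree less than $K$ is at most $(\mathcal O(\log K))^d$ times larger on the polytorus $\bbt^n$ than on the grid $\Om_K^n$ of $K$th roots of unity, whatever the dimension $n$.
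We give a proof of under a page, which uses one explicit probability distribution on $\Om_K$ and the maximum principle for a polynomial in one variable.
It yields the stronger constant $4^d$, with no dependence on $K$.

Estimating the same distribution more carefully gives the constant $(10K/\log K)^{d/K}$, and an example shows that the base $K/\log K$ is optimal up to an absolute factor.
For roots of unity, this answers a question of Becker, Klein, Slote, Volberg and Zhang.
\end{abstract}

\section{Introduction}

\subsection{Motivation: functions on products of cyclic groups}

Let $\bbt=\{z\in\C:|z|=1\}$ and $\Om_K=\{\xi\in\C:\xi^K=1\}$, and write $\|f\|_X$ for the supremum of $|f|$ on $X$.
Through its Fourier expansion, a function on $\Om_K^n$ extends to a polynomial
\[
f(z)=\sum_{\alpha\in\{0,\ldots,K-1\}^n}\widehat f(\alpha)\,z^\alpha ,\qquad z^\alpha=z_1^{\alpha_1}\cdots z_n^{\alpha_n},
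\]
of \emph{individual degree} at most $K-1$.
It has \emph{degree} at most $d$ if $\widehat f(\alpha)=0$ whenever $|\alpha|:=\sum_j\alpha_j>d$.

To apply the harmonic analysis of $\bbt^n$ to such a function, one needs to know that its extension is not much larger than the function itself.
Interpolating one variable at a time loses a factor exponential in $n$.
The central result of \cite{KSVZ} is that, for low-degree polynomials, the loss does not depend on $n$.

\begin{theorem}[Dimension-free Remez inequality {\cite[Theorem 5]{KSVZ}}]\label{thm:KSVZ}
Let $K\ge2$. Every polynomial $f$ in $n$ variables of degree at most $d$ and individual degree at most $K-1$ satisfies
\[
\|f\|_{\bbt^n}\le(\mathcal O(\log K))^d\,\|f\|_{\Om_K^n}.
\]
\end{theorem}

In \cite{KSVZ} this inequality gives a Bohnenblust--Hille inequality for cyclic groups, and from it an algorithm that learns bounded low-degree functions on $\Z_K^n$ from $\mathcal O(\log n)$ samples.

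We know of two earlier approaches that cover all $K$.
Slote, Volberg and Zhang \cite{SVZ} obtain a dimension-free constant $C(d,K)$ by comparing $\bbt^n$ with $\Om_{2K}^n$, and then $\Om_{2K}^n$ with $\Om_K^n$ through a family of Fourier multipliers.
The proof in \cite{KSVZ}, which gives the constant above, has four steps.
\begin{enumerate}
\item Bound the $\ell_1$ norm of the univariate interpolation weights by $\mathcal O(\log K)$.
\item Split these complex weights into four nonnegative parts, and couple the coordinates through a random map $[n]\to[m]$.
\item Sum over the partitions induced by this map, to show that collisions contribute a polynomial in $1/m$.
\item Cancel that polynomial by combining $d$ values of $m$, and estimate the coefficients of the combination.
\end{enumerate}
The same scheme is used for general product sets by Becker, Klein, Slote, Volberg and Zhang \cite{BKSVZ}, and for polynomials of bounded support size by Defant, Galicer, Mansilla, Masty\l o and Muro \cite{DGMMM}.

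\subsection{From $(\log K)^d$ to $4^d$}

Our proof needs none of these four steps, and it gives a better constant.

\begin{theorem}\label{thm:main}
Let $K\ge2$. Every polynomial $f$ in $n$ variables of degree at most $d$ and individual degree at most $K-1$ satisfies
\[
\|f\|_{\bbt^n}\le 4^d\,\|f\|_{\Om_K^n}.
\]
\end{theorem}
\noindent Since $4\le 6\log K$ for $K\ge 2$, this contains Theorem \ref{thm:KSVZ}. (Logarithms are natural.)

Let $\gamma_K$ be the least number that can replace $4$ in Theorem \ref{thm:main} for a given $K$ and all $d$ and $n$.
Question 1 of \cite{BKSVZ} asks for the optimal dependence on $K$ in inequalities of this type.
For roots of unity, the construction behind Theorem \ref{thm:main} turns out to be essentially optimal.

\begin{theorem}[Optimal base]\label{thm:sharp}
For every $K\ge2$ we have $\gamma_K\le1+\sqrt2$ and
\[
\frac{K}{11\log K}\;\le\;(\gamma_K)^K\;\le\;\frac{10K}{\log K}.
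\]
In particular, $\gamma_K=1+\big(\log K-\log\log K+\mathcal O(1)\big)/K$ as $K\to\infty$.
\end{theorem}

For $K=2$ the bound $1+\sqrt2$ was known: it follows from an estimate of Klimek \cite{Klimek}, as observed in \cite{DMP}.
It is sharp in that case \cite{CNS}, so $1+\sqrt2$ is the best base valid for all $K$.

\subsection{Proof ideas: rotating the grid}

Fix $z\in\bbt$ and a small $r>0$.
Suppose we had a random $W\in\Om_K$ with $\E W^k=(rz)^k$ for $0\le k<K$.
Using independent variables of this kind in the $n$ coordinates would bound $f$ on $(r\bbt)^n$ at no cost, and dilating back would cost $r^{-d}$.
This is how $\bbt^n$ is compared with the finer grid $\Om_{2K}^n$ in \cite[Section 2.1]{SVZ}, and we take that idea as our starting point.

On $\Om_K$ itself there is generally no such $W$, because $\E W^{K-k}$ must be the conjugate of $\E W^k$.
The natural candidate, a truncated Poisson kernel, has moments $(rz)^k+(r\bar z)^{K-k}$.
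But if we place the same kernel on the rotated grid $u\,\Om_K$, with $u\in\bbt$, the moments become
\[
(rz)^k+u^K(r\bar z)^{K-k}.
\]
These are \emph{polynomials in $u$}, so the maximum principle lets us move $u$ into the disc, where the unwanted term can vanish.
As written it vanishes at $u=0$, which controls only the top homogeneous part of $f$.
One extra factor in the kernel moves the zero to $u=r$, and this controls all of $f$.

The final step is the classical Bernstein--Walsh argument: restrict to an analytic curve that passes through the target point and has its boundary where $f$ is known to be bounded.
Complexified ellipses play this role in the study of polynomial growth off real convex bodies \cite{Lundin,BLM}.
Here the convex body is a product of simplices of probability measures.
What we add is the choice of curve.

\subsection{Organization}

Section \ref{sec:proof} is the complete proof of Theorem \ref{thm:main}, and hence of Theorem \ref{thm:KSVZ}.
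It depends on nothing else in the paper.
Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}.
Section \ref{sec:app} derives an $L^q$ version and treats other sampling sets.

\section{A proof of the Remez inequality}\label{sec:proof}

Throughout this section $r=1/4$. We begin with a single coordinate.

\begin{lemma}\label{lem:one}
For each $z\in\bbt$ there are polynomials $h_0,\ldots,h_{K-1}$ in one variable such that:
\begin{enumerate}
\item[(i)] $h_k(r)=(rz)^k$ for $0\le k<K$;
\item[(ii)] for each $u\in\bbt$ there is a random variable $W\in\Om_K$ with $\E[(uW)^k]=h_k(u)$ for $0\le k<K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\begin{equation}\label{eq:phi}
\varphi(u)=\frac{1-r^Ku^K}{1-r^{2K}},\qquad \psi(u)=\frac{u^K-r^K}{1-r^{2K}},
\end{equation}
so that $\varphi(r)=1$, $\psi(r)=0$, and $\psi(u)=u^K\overline{\varphi(u)}$ for $u\in\bbt$.
Then (i) holds for
\[
h_0=1,\qquad h_k=(rz)^k\,\varphi+(r\bar z)^{K-k}\,\psi\quad(1\le k<K).
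\]
For (ii), fix $u\in\bbt$ and give $\xi\in\Om_K$ the weight
\begin{equation}\label{eq:p}
p(\xi)=1+2\re\Big[\varphi(u)\sum_{\ell=1}^{K-1}\Big(\frac{rz}{u\xi}\Big)^{\ell}\Big].
\end{equation}
Since $|\varphi(u)|\le1/(1-r^K)\le\frac{16}{15}$ and $\sum_{\ell\ge1}r^\ell=\frac13$, we have $p(\xi)\ge1-\frac{32}{45}>0$.
Next, expand
\[
p(\xi)(u\xi)^k=(u\xi)^k+\varphi(u)\sum_{\ell=1}^{K-1}(rz)^\ell(u\xi)^{k-\ell}+\overline{\varphi(u)}\sum_{\ell=1}^{K-1}(r\bar z)^\ell(u\xi)^{k+\ell}
\]
and average over $\xi\in\Om_K$.
The average of $(u\xi)^m$ is $u^m$ if $K$ divides $m$, and $0$ otherwise.
For $k=0$ only the first term survives, so $\Pr[W=\xi]=p(\xi)/K$ defines a probability distribution.
For $1\le k<K$ only $\ell=k$ survives in the first sum and only $\ell=K-k$ in the second, so
\[
\E[(uW)^k]=\varphi(u)(rz)^k+u^K\overline{\varphi(u)}(r\bar z)^{K-k}=h_k(u).\qedhere
\]
\end{proof}

Now we use the same $u$ in every coordinate.

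\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $z\in\bbt^n$, let $h_{j,k}$ be the polynomials of Lemma \ref{lem:one} for $z_j$, and define the univariate polynomial
\[
Q(u)=\sum_{|\alpha|\le d}\widehat f(\alpha)\,u^{d-|\alpha|}\prod_{j=1}^n h_{j,\alpha_j}(u).
\]
By (i), $Q(r)=r^df(z)$.
For $u\in\bbt$, take $W_1,\ldots,W_n$ as in (ii), independently.
The product in the definition of $Q$ then equals $u^{|\alpha|}\E[W_1^{\alpha_1}\cdots W_n^{\alpha_n}]$, so
\begin{equation}\label{eq:Q}
Q(u)=u^d\E f(W_1,\ldots,W_n).
\end{equation}
By the maximum principle, $r^d|f(z)|=|Q(r)|\le\|Q\|_\bbt\le\|f\|_{\Om_K^n}$.
\end{proof}

\section{The optimal base}\label{sec:sharp}

\subsection{A larger radius}

The value $r=1/4$ was used only to see that the weights \eqref{eq:p} are nonnegative.
Any $r\in(0,1)$ for which they are nonnegative, for all $z,u\in\bbt$, gives $\gamma_K\le1/r$ by the same proof.
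Comparing the weights with the Poisson kernel, instead of with the constant $1$, allows $r$ to approach $1$ as $K$ grows.

\begin{lemma}\label{lem:pos}
If $0<r<1$ and
\begin{equation}\label{eq:cond}
(3+r)\,r^K\le1-r,
\end{equation}
then the weights \eqref{eq:p} are nonnegative for all $z,u\in\bbt$.
\end{lemma}

\begin{proof}
Write $s=r^K$, $\zeta=rz/(u\xi)$ and $\varphi=\varphi(u)$.
The sum in \eqref{eq:p} is $(\zeta-\zeta^K)/(1-\zeta)$, and $1+2\re\frac{\zeta}{1-\zeta}=\frac{1-r^2}{|1-\zeta|^2}$. Hence
\[
p(\xi)=\frac{1-r^2}{|1-\zeta|^2}+2\re\frac{(\varphi-1)\zeta-\varphi\,\zeta^K}{1-\zeta}.
\]
By \eqref{eq:phi} we have $|\varphi-1|\le s/(1-s)$ and $|\varphi|\le1/(1-s)$.
Together with $|1-\zeta|\le1+r$, this gives
\[
|1-\zeta|\,p(\xi)\;\ge\;(1-r)-\frac{2(1+r)s}{1-s}\;=\;\frac{1-r-(3+r)s}{1-s}\;\ge\;0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:sharp}]
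The number $r=\sqrt2-1$ satisfies $(3+r)r^2=1-r$, and so it satisfies \eqref{eq:cond} for every $K\ge2$.
Thus $\gamma_K\le1+\sqrt2$.

Now let $A=10K/\log K$ and $r=A^{-1/K}$.
Condition \eqref{eq:cond} can be rewritten as $3+4/(r^{-1}-1)\le A$.
Since $A\ge\sqrt K$, we have $r^{-1}-1\ge(\log A)/K\ge(\log K)/(2K)$.
Since also $K/\log K\ge e$,
\[
3+\frac4{r^{-1}-1}\le\frac{2K}{\log K}+\frac{8K}{\log K}=A.
\]
Thus $(\gamma_K)^K\le r^{-K}=A$.
\end{proof}

\subsection{A matching example}

\begin{lemma}\label{lem:example}
For every $m\ge1$ there is a polynomial $F$ in $m$ variables, of degree at most $K+m-2$ and individual degree at most $K-1$, with $\|F\|_{\Om_K^m}\le1$ and $\|F\|_{\bbt^m}\ge m/4$.
\end{lemma}

\begin{proof}
Let $z=e^{\pi i/K}$ and
\[
a(x)=\frac{1+\bar zx}{2},\qquad b(x)=\frac{2-\bar zx-zx^{K-1}}{8},\qquad
F(x_1,\ldots,x_m)=\sum_{j=1}^m b(x_j)\prod_{\ell\ne j}a(x_\ell).
\]
The degrees are as claimed.
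Since $z^K=-1$, we have $a(z)=1$ and $b(z)=1/4$, so $F(z,\ldots,z)=m/4$.
For $\xi\in\Om_K$ we have $\xi^{K-1}=\bar\xi$, and therefore
\[
0\le b(\xi)=\frac{1-\re(\bar z\xi)}{4}=\frac{1-|a(\xi)|^2}{2}\le1-|a(\xi)|.
\]
Hence $|F(\xi_1,\ldots,\xi_m)|\le\prod_{j}\big(|a(\xi_j)|+b(\xi_j)\big)\le1$ on $\Om_K^m$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:sharp}]
Clearly $\gamma_K\ge1$, and we may assume $(\gamma_K)^K\le K$, as otherwise there is nothing to prove.
Take $m=\lceil K/\log K\rceil$.
Then $(\gamma_K)^{m-2}\le(\gamma_K)^{K/\log K}\le K^{1/\log K}=e$, so Lemma \ref{lem:example} gives
\[
\frac{K}{4\log K}\le\frac m4\le(\gamma_K)^{K+m-2}\le e\,(\gamma_K)^K.
\]
It remains to note that $4e<11$.
\end{proof}

Multiplying copies of $F$ in disjoint sets of variables, as is done for univariate examples in \cite{BKSVZ}, shows that the lower bound persists for arbitrarily large degrees.

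\section{Applications and extensions}\label{sec:app}

\subsection{Constants independent of $K$}

Let $\BH^{\le d}_{\bbt}$ and $\BH^{\le d}_{\Z_K}$ be the best dimension-free constants in the Bohnenblust--Hille inequality $\|\widehat f\|_{2d/(d+1)}\le C\|f\|_\infty$ for polynomials of degree at most $d$ on $\bbt^n$ and on $\Om_K^n$.
By the definition of $\gamma_K$,
\[
\BH^{\le d}_{\Z_K}\le(\gamma_K)^d\,\BH^{\le d}_{\bbt}\le(1+\sqrt2)^d\,\BH^{\le d}_{\bbt}.
\]
This removes the factor $(\log K)^{\mathcal O(d)}$ from the cyclic Bohnenblust--Hille inequality of \cite{KSVZ}, which is the route by which Theorem \ref{thm:KSVZ} enters the learning bounds there.
For fixed $K$ and large $d$, better bounds on $\BH^{\le d}_{\Z_K}$ are available by other methods \cite{PR,SV}.

The proof also compares $L^q$ norms, taken with respect to the uniform probability measures.
The following improves the constant $d\,(\mathcal O(\log K))^d$ of \cite{BKSVZ}.

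\begin{corollary}
Let $f$ be as in Theorem \ref{thm:main}, let $r\in(0,1)$ satisfy \eqref{eq:cond}, and let $1\le q<\infty$. Then
\[
\|f\|_{L^q(\bbt^n)}\le r^{-d}\,\|f\|_{L^q(\Om_K^n)}.
\]
\end{corollary}

\begin{proof}
Write $p_{z,u}$ for the weights \eqref{eq:p}.
By Poisson's formula, $Q(r)=\int_\bbt Q\,d\nu$ for a probability measure $\nu$ depending only on $r$.
So \eqref{eq:Q} and Jensen's inequality give
\[
r^{dq}|f(z)|^q\le\int_\bbt K^{-n}\sum_{\xi\in\Om_K^n}|f(\xi)|^q\prod_{j=1}^np_{z_j,u}(\xi_j)\,d\nu(u).
\]
Integrate over $z\in\bbt^n$, noting that $p_{z_j,u}(\xi_j)$ has mean $1$ as a function of $z_j$.
\end{proof}

\subsection{Other sampling sets}

The method of \cite{KSVZ} also applies to other product sets \cite{BKSVZ}, and to polynomials in which every monomial involves at most $d$ variables \cite{DGMMM}.
Ours does too, with an ellipse of probability measures as the curve.

\begin{proposition}\label{prop:general}
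Let $X_1,\ldots,X_n\subset\C$ be finite and let $z\in\C^n$.
Suppose that for each $j$ there are weights $c_j:X_j\to\C$ with
\[
\sum_{\xi\in X_j}c_j(\xi)\,\xi^k=z_j^k\quad(0\le k<K),\qquad\sum_{\xi\in X_j}|c_j(\xi)|\le\Lambda.
\]
If $f$ has individual degree at most $K-1$ and each of its monomials involves at most $d$ variables, then
$|f(z)|\le(2\Lambda+3)^d\,\|f\|_{X_1\times\cdots\times X_n}$.
\end{proposition}

\begin{proof}
Let $r=1/(2\Lambda+3)$, and define $\varphi,\psi$ by \eqref{eq:phi} with $2$ in place of $K$.
Put $\sigma_j=|c_j|/\sum_\xi|c_j(\xi)|$ and $\delta_j=c_j-\sigma_j$.
Then $\sum_\xi\delta_j(\xi)=0$ and $|\delta_j|\le(\Lambda+1)\sigma_j$.
Consider the polynomials
\[
H_{j,\xi}(u)=u\,\sigma_j(\xi)+r\varphi(u)\,\delta_j(\xi)+r\psi(u)\,\overline{\delta_j(\xi)},\qquad\xi\in X_j,
\]
which satisfy $H_{j,\xi}(r)=rc_j(\xi)$.
For $u\in\bbt$, the numbers
\[
H_{j,\xi}(u)/u=\sigma_j(\xi)+2r\re\big[\bar u\,\varphi(u)\,\delta_j(\xi)\big],\qquad \xi\in X_j,
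\]
sum to $1$.
They are nonnegative because $2r(\Lambda+1)|\varphi(u)|\le(1-r)/(1-r^2)\le1$.
So they form the distribution of some $W_j\in X_j$, and we take the $W_j$ independent.
With $\supp\alpha=\{j:\alpha_j\ne0\}$, the polynomial
\[
Q(u)=\sum_{|\supp\alpha|\le d}\widehat f(\alpha)\,u^{d-|\supp\alpha|}\prod_{j\in\supp\alpha}\ \sum_{\xi\in X_j}H_{j,\xi}(u)\,\xi^{\alpha_j}
\]
satisfies $Q(r)=r^df(z)$, and \eqref{eq:Q} holds on $\bbt$.
The maximum principle finishes the proof.
\end{proof}

\begin{remark}
If each $X_j$ consists of $K$ points of the closed unit disc at mutual distance at least $\eta$, and $|z_j|\le1$, the Lagrange weights allow $\Lambda=K(2/\eta)^{K-1}$.
This recovers the inequality of \cite{BKSVZ} for general product sets.
For $X_j=\Om_K$ the Lagrange weights have modulus $|z_j^K-1|/(K|z_j-\xi|)$, and their sum is the classical Lebesgue function, whose maximum on $\bbt$ is of order $\log K$.
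This recovers the bound $(\mathcal O(\log K))^d$ of \cite[Theorem 2.2]{DGMMM}.
A product of $d$ univariate extremal polynomials shows that the logarithm is necessary when $d$ bounds only the support size.
It can be removed in Theorem \ref{thm:main} because there the power $z_j^k$ uses up $k$ units of degree.
\end{remark}

\section{Conclusions}

The dimension-free Remez inequality follows from the maximum principle in a single variable, the rotation $u$ of the grid.
The coordinates stay independent, and $n$ never enters the constant because a product of probability measures has mass one.

The exact value of $\gamma_K$ for $K\ge3$ is left open.
Lemma \ref{lem:pos} bounds it by $1/r_K$, where $r_K$ is the root in $(0,1)$ of $(3+r)r^K=1-r$.
Equality holds for $K=2$, and it would be interesting to know whether it holds for any larger $K$.

\end{document}
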